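\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\paragraph[1]{\textit{\textbf{#1}}}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle#1|}
\newcommand\ii{\mathrm i}
\newcommand\ZN{\mathbb Z_N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Mitigating Errors to All Orders in Local Fermionic Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a local fermion-to-qubit encoding, low-weight Hamiltonian terms force a low code distance. Bausch, Cubitt, Derby and Klassen showed that at first order this may be tolerable: in two standard encodings the undetectable single-qubit errors act, corners aside, as the phase noise produced by phonons. They asked what happens at higher order. Unlike phonons, higher-order errors create and destroy particles. In any encoding that maps Majorana bilinears to Pauli operators, this begins no later than the weight of the hopping terms.

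Here we remove this limit. We construct a square lattice encoding with weight-1 number operators, hopping terms of weight at most 4, and $1.5+\epsilon$ qubits per mode, in which undetectable errors of \emph{every} weight are natural. An error on $t$ qubits can only dephase the fermions and move them within clusters of its own support, formed at range $O(\log t\,(\log\log t)^2)$. The code is defined by commuting, non-Pauli checks of polylogarithmic diameter.

The range is nearly optimal. We prove that the largest error weight that can be handled with hopping weight $w$ and range $\rho$ is $2^{\Theta(w\rho)}$, whereas for Pauli encodings it is less than $w$. We also give a recovery procedure that converts local stochastic noise into natural noise without post-selection.
\end{abstract}

\section{Introduction and Summary of Results}

Lattice models of interacting fermions are among the first targets of quantum simulation. Such a model must be encoded before it can run on qubits, and the cost of the simulation depends on the weight of the encoded Hamiltonian terms. Local encodings~\cite{BK,VC,DK} keep this weight constant by storing the fermionic state in a stabilizer code; see~\cite{review} for a review. The stabilizers also detect errors. However, each Hamiltonian term is itself an undetectable error, so cheap terms imply a small code distance.

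Bausch et al.~\cite{BCDK} proposed to judge an encoding by what its undetectable errors do. They studied the Verstraete-Cirac (VC) encoding~\cite{VC} and the Low-Weight (LW), or compact, encoding~\cite{DK}. In both, they proved that every undetectable single-qubit error is local fermionic phase noise, apart from a few corner cases. For the LW encoding on a torus they extended this to two-qubit errors. A bath of phonons produces the same noise, so the simulator behaves like a material in a natural environment. They left open whether errors of higher weight can be treated similarly. Zhang and Cubitt~\cite{ZC} later developed a general theory of codes that convert physical errors into admissible logical ones.

Most other work has aimed at raising the distance. The distance-3 encodings of~\cite{Setia,Jiang} were followed by encodings of distance up to 7~\cite{CGX}, and then by families of arbitrary distance $d$~\cite{LM,Algaba,Wei}. The two-dimensional encodings of~\cite{Algaba}, for example, have terms of weight $d$ to $2d-1$ and use about $2d^2$ qubits per mode.

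All of these encodings represent Majorana bilinears by Pauli operators, and this gives them a common limitation. A phonon bath can dephase electrons and make them hop, but it cannot create them, or remove them in one place and deposit them far away. Either Pauli summand of an encoded hopping term does create pairs of particles, undetectably. Checking the total particle number~\cite{SV} does not repair this, because a pair created in one place can be compensated by a pair destroyed in another. The order to which these encodings keep noise natural is therefore less than their hopping weight (\cref{prop:pauli}). In the bulk of the LW encoding, the second order reached in~\cite{BCDK} is already the last.

In this work we show that this limitation can be overcome at constant weight. We add at most one \emph{counter qubit} to each edge of the LW encoding. The resulting encoding has hopping weight at most 4, like the VC encoding, and can use fewer qubits than it. Our main result (\cref{thm:main}) is that undetectable errors of every weight conserve the particle number in each of their clusters separately. They therefore act as polynomials in number operators and in hopping operators confined to those clusters (\cref{prop:structure}). For an error of weight $t$, clusters are formed at range $O(\log t\,(\log\log t)^2)$, independently of the system size. If $t$ is fixed in advance, range $O(\log t)$ suffices.

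The conservation law also holds for errors that strike at different times, with one round of checks at the end of the run (\cref{cor:time}). The first-order statement of~\cite{BCDK} is retained, with no corner exceptions (\cref{prop:low}). With an ideal recovery step in place of post-selection, local stochastic noise of rate $p$ becomes natural noise, except with probability $\exp(-2^{\Omega(1/\sqrt p)})$ per mode (\cref{thm:recovery}).

Finally we show that a logarithmic range is necessary. An encoding of any kind with terms of weight $w$ can enforce local conservation at range $\rho$ only up to error weight $2^{O(w\rho)}$, and our construction attains $2^{\Omega(w\rho)}$ (\cref{thm:range}).

Several ingredients are known. Coupling matter to a $\ZN$ gauge field conserves charge locally modulo $N$, and Gauss's law has been used for error detection and correction~\cite{Stryker,RRW,SRW,LCHH}. Our encoding map is a variant of the gauging map of~\cite{Haegeman}. That an increment modulo $2^K$ is a product of single-qubit phase gates in the Fourier basis underlies Draper's adder~\cite{Draper}. Used directly, however, a $\ZN$ gauge field puts $\log N$ qubits into every hopping term. The new step is to spread the binary digits of the field, and the carries between them, over the lattice, so that each edge holds one bit for any $N$ (\cref{lem:tile}). The price is that our checks are larger than Pauli stabilizers and need non-Clifford gates. We assume throughout that they are measured perfectly.

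\section{Preliminaries}

\subsection{Fermionic Lattice Models and Encodings}

We consider $M=L^2$ fermionic modes on the sites $\{0,\dots,L-1\}^2$ of a square lattice with open boundaries. Distances are in the maximum norm and logarithms are to base 2. Hamiltonians are built from the number operators and nearest-neighbour hopping terms
\[
n_j=a_j^\dagger a_j,\qquad h_{jk}=a_j^\dagger a_k+a_k^\dagger a_j .
\]
For the Fermi-Hubbard model one takes a copy of the encoding for each spin. The occupation basis is $\ket\nu$, $\nu\in\{0,1\}^M$, and $\mathcal F_Q$ is the sector with $|\nu|=Q$ particles. We fix any $Q$ with $2\le Q\le M-2$.

An \emph{encoding} is an isometry $W$ from $\mathcal F_Q$ into a set of qubits placed in the plane, together with Hermitian qubit operators satisfying
\[
\tilde n_jW=Wn_j,\qquad \tilde h_{jk}W=Wh_{jk}.
\]
It has \emph{weight} $w$ if each of these operators acts on at most $w$ qubits. It has \emph{radius} $r$ if these qubits lie within distance $r$ of the sites concerned. If an error $E$ occurs and the state is then found in the code space, the fermions have undergone $W^\dagger EW$. We call this the \emph{undetected part} of $E$.

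\subsection{The Low-Weight Encoding}

We need the following facts from~\cite{DK}. Take $L\ge3$ odd. The LW encoding has a vertex qubit on every site and a face qubit on every second face, fewer than $1.5M$ qubits in all. Its code space is defined by one loop stabilizer for each remaining face, and is the image of the whole Fock space under an isometry $W_0$. The loop stabilizers are diagonal on the vertex qubits, and in $W_0\ket\nu$ the vertex qubits are in the state $\ket\nu$. Thus $\tilde n_j=(1-Z_j)/2$. For adjacent sites, $a_k^\dagger a_j$ is represented by
\begin{equation}\label{eq:T}
T_{kj}=\ket1\bra0_k\otimes\ket0\bra1_j\otimes P_{kj},
\end{equation}
where $P_{kj}$ is a phase times a Pauli operator on at most one adjacent face qubit. Every single-qubit Pauli error on a face qubit anticommutes with a loop stabilizer~\cite{BCDK}.

\subsection{Natural Noise at Higher Order}

Phase noise alone cannot be the natural class at all orders, since $\tilde h_{jk}$ is an undetectable error in every encoding. Hopping noise is also physical, as phonons modulate hopping amplitudes~\cite{SSH} as well as site energies. What these processes have in common is that they conserve particles locally.

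For a set of qubits $C$, let $\Lambda(C)$ be the set of sites $j$ such that $\tilde n_j$ acts on a qubit of $C$, and let $Q_C=\sum_{j\in\Lambda(C)}n_j$.

\begin{definition}[Local Conservation]
Let $\rho\ge 2r$. An encoding is \emph{$(t,\rho)$-conserving} if $[W^\dagger EW,Q_C]=0$ whenever $E$ is supported on $C\cup C'$, with $|C|\le t$ and $\dist(C,C')>\rho$. The set $C'$ may be empty or arbitrarily large.
\end{definition}

This property determines the form of the undetected errors.

\begin{proposition}[Form of Undetected Errors]\label{prop:structure}
Suppose an encoding is $(t,\rho)$-conserving, and $E$ is supported on a set $S$ of at most $t$ qubits. Split $S$ into clusters $C_1,C_2,\dots$ by linking qubits at distance at most $\rho$. Let $R$ be the set of sites $j$ for which $\tilde n_j$, or some $\tilde h_{jk}$, acts on $S$. Then $W^\dagger EW$ is a polynomial in:
\begin{enumerate}
\item the number operators $n_j$ with $j\in R$;
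\item the hopping operators $a_j^\dagger a_k$ with $j,k$ in the same $\Lambda(C_i)$;
\item the total particle numbers of the connected components of the lattice with $R$ removed.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $X=W^\dagger EW$. If an encoded term acts trivially on $S$, it commutes with $E$, so the corresponding fermionic term commutes with $X$. This applies to all terms inside a component $O$ of the complement of $R$. Since $a_j^\dagger a_k=n_jh_{jk}$ and $O$ is connected, these terms generate all number-conserving operators on $O$. Hence $X$ preserves the particle number of each component, and once these numbers are fixed it acts on $R$ alone.

On $R$, it commutes with each $Q_{C_i}$, and with $n_j$ for $j\notin\Lambda(S)$. The sets $\Lambda(C_i)$ are disjoint because $\rho\ge2r$. So $X$ only connects occupation strings that differ by rearrangements within these sets. Each such matrix unit is a polynomial in operators of the first two types.
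\end{proof}

The third type is needed only if the error encloses a region or cuts one off at the boundary, and is collective phase noise on that region.

By a \emph{Pauli encoding} we mean the restriction to $\mathcal F_Q$ of a stabilizer code in which $1-2n_j$ and the two summands of
\[
2h_{jk}=\ii\gamma_j\overline\gamma_k-\ii\overline\gamma_j\gamma_k,\qquad \gamma_j=a_j+a_j^\dagger,\quad \overline\gamma_j=-\ii(a_j-a_j^\dagger),
\]
are each represented by a Pauli operator. The restriction to $\mathcal F_Q$ grants such an encoding a perfect check of the total particle number.

\begin{proposition}[Limitation of Pauli Encodings]\label{prop:pauli}
A Pauli encoding of weight $w$ and radius $r$ is not $(w,\rho)$-conserving for any $\rho<L-1-2r$.
\end{proposition}
\begin{proof}
Take an edge $jk$ in the leftmost column and an edge $j'k'$ in the rightmost column. Let $P$ and $P'$ represent $\ii\gamma_j\overline\gamma_k$ and $\ii\gamma_{j'}\overline\gamma_{k'}$, with supports $C$ and $C'$. Then $|C|\le w$ and $\dist(C,C')>\rho$. As $P$ anticommutes with $1-2\tilde n_j$ and $1-2\tilde n_k$, the set $\Lambda(C)$ contains $j$ and $k$. It is too far away to contain $j'$ or $k'$. Consider a basis state of $\mathcal F_Q$ with $j,k$ empty and $j',k'$ occupied. The error $PP'$ maps it to another such basis state, with $Q_C$ larger by 2.
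\end{proof}

\section{The Counter Encoding}

The idea is to attach a phase $\phi(j)\in\ZN$ to every site, in superposition over many fields $\phi$, and to store only differences of $\phi$ along edges. A hopping fermion picks up one such difference. A particle created from nothing picks up the value of $\phi$ itself, which averages to zero. We need a family of fields that is independently random at points $O(\log N)$ apart, yet whose difference along any one edge takes only two values.

\subsection{Interpolating with One Bit per Edge}

Let $K\ge1$, $N=2^K$, $\zeta=\mathrm e^{2\pi\ii/N}$ and $\ell=2K+2$. We identify $\ZN$ with $\{0,\dots,N-1\}$. For such an $\alpha$, let $\alpha_k$ be its binary digit of weight $2^k$, and let $[\alpha]_k=\alpha\bmod 2^k$.

\begin{lemma}[Tiles]\label{lem:tile}
To any corner values $g_{00},g_{10},g_{01},g_{11}\in\ZN$ one can assign a function $\Phi:\{0,\dots,\ell\}^2\to\ZN$ such that:
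\begin{enumerate}
\item On a side running rightwards or upwards from corner value $g$ to corner value $g'$, the value at distance $z$ is $g+[g'-g]_{\lfloor z/2\rfloor}$.
\item Adding a constant to all four corner values adds the same constant to $\Phi$.
\item For each edge $e$, directed rightwards or upwards, there is a $\theta_e\in\ZN$, independent of the corner values, such that the increment of $\Phi$ along $e$ is $0$ or $\theta_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
\paragraph{Construction.} We first define $\Phi-g_{00}$ on the triangle $x\ge y$. Put $\alpha=g_{10}-g_{00}$ and $\beta=g_{11}-g_{10}$ in $\ZN$, and define the integers
\[
P_{i,k}=[\alpha]_i+[\beta]_k,\quad D_k=(\alpha+\beta)\bmod 2^k,\quad H_k=P_{k+1,k}\bmod 2^{k+1},\quad H'_k=H_k+2^k\beta_k .
\]
For $0\le k<K$, the rows $y=2k$ and $y=2k+1$ take the following values modulo $N$.
\[
\begin{array}{c|ccccc}
 & x=2k & x=2k+1 & x=2k+2 & 2k+3\le x<\ell & x=\ell\\ \hline
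y=2k+1 & & D_{k+1} & H'_k & P_{\lfloor x/2\rfloor,k+1} & P_{K,k}\\
y=2k & D_k & D_k & H_k & P_{\lfloor x/2\rfloor,k} & P_{K,k}
\end{array}
\]
The rows $y\ge2K$ take the value $D_K$. On the triangle $y\ge x$ we use the mirror image, with $g_{01}$ in place of $g_{10}$. The diagonal entries depend only on $g_{11}-g_{00}$, so the two definitions agree there. Property 2 holds by construction. Property 1 follows from the row $y=0$, where $D_0=0$ and $H_0=[\alpha]_1$, and from the column $x=\ell$.

\paragraph{Increments.} Every edge lies in exactly one of the two triangles, so it suffices to check $x\ge y$. Both $H_k$ and $D_{k+1}$ are less than $2^{k+1}$ and reduce to $D_k$ modulo $2^k$. Hence
\begin{equation}\label{eq:inc1}
H_k-D_k,\quad D_{k+1}-D_k\ \in\{0,2^k\}.
\end{equation}
The numbers $P_{k+1,k}$, $H'_k$ and $P_{k+1,k+1}$ are less than $2^{k+2}$. Modulo $2^{k+1}$ the first reduces to $H_k$ and the other two to $D_{k+1}$. Hence
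\begin{equation}\label{eq:inc2}
P_{k+1,k}-H_k=P_{k+1,k+1}-H'_k,\quad H'_k-D_{k+1},\quad P_{k+1,k+1}-D_{k+1}\ \in\{0,2^{k+1}\}.
\end{equation}
Finally,
\begin{equation}\label{eq:inc3}
P_{i+1,k}-P_{i,k}=2^i\alpha_i,\qquad P_{i,k+1}-P_{i,k}=H'_k-H_k=2^k\beta_k .
\end{equation}
These relations cover all unequal neighbours within the table. Between rows $2k+1$ and $2k+2$, the possibly unequal pairs are $(H'_k,D_{k+1})$, $(P_{k+1,k+1},D_{k+1})$, $(P_{K,k},P_{K,k+1})$ and, if $k+1<K$, $(P_{k+2,k+1},H_{k+1})$. They are covered by \cref{eq:inc2,eq:inc3}.
\end{proof}

We set $\theta_e=0$ if the increment along $e$ always vanishes.

\subsection{Layers of Counter Qubits}\label{sec:layers}

A \emph{layer} consists of an integer $K\ge1$, an integer $J\ge1$, and a non-decreasing map
\[
f:\{0,\dots,L-1\}\to\{0,\dots,J\ell\}
\]
whose image contains $0,\ell,\dots,J\ell$. We call $N=2^K$ its \emph{modulus}, and the points of $\{0,\dots,J\}^2$ its \emph{corners}. Let $o=(0,0)$.

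Given a value $g(c)\in\ZN$ at every corner $c$, Property 1 lets us glue $J^2$ functions from \cref{lem:tile} into one function $\Phi_g$ on the auxiliary grid $\{0,\dots,J\ell\}^2$. On the fermionic lattice we put
\[
\phi_g(x,y)=\Phi_g(f(x),f(y)).
\]
The \emph{tiles} of the layer are the closed rectangles spanned by $I_u\times I_v$, where $I_u=f^{-1}([u\ell,(u+1)\ell])$ and $0\le u,v<J$. They cover the lattice, every edge lies in one of them, and tiles that share a corner intersect. Let $\Delta$ be their largest side length.

The map $f$ sends a lattice edge $jk$, directed rightwards or upwards, to a straight and possibly empty path of auxiliary edges. For each edge $e$ of this path we place a counter qubit at the midpoint of $jk$. Let $\omega_e(g)$ be 1 if $\Phi_g$ changes along $e$, and 0 otherwise. Then
\begin{equation}\label{eq:gradient}
\phi_g(k)-\phi_g(j)=\sum_{e\text{ on }jk}\theta_e\,\omega_e(g).
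\end{equation}
By \cref{eq:gradient} and Property 2, the bits on a tile and the differences between its four corner values determine one another. In particular, the strings $\omega(g)$ with $g(o)=0$ are distinct. Define the normalised counter state
\[
\ket{\chi_\nu}\propto\sum_{g:\ g(o)=0}\zeta^{\phi_g\cdot\nu}\ket{\omega(g)},\qquad \phi_g\cdot\nu=\sum_j\phi_g(j)\,\nu_j .
\]
A \emph{counter encoding} consists of the LW encoding and any finite collection of layers, with
\[
W\ket\nu=W_0\ket\nu\otimes\bigotimes_{\text{layers}}\ket{\chi_\nu}.
\]
This formula defines an isometry on the whole Fock space, which we restrict to $\mathcal F_Q$ unless stated otherwise.

Number operators are still represented by $(1-Z_j)/2$. Moving a particle from $j$ to $k$ increases $\phi_g\cdot\nu$ by \cref{eq:gradient}. Hence $a_k^\dagger a_j$ is represented by
\begin{equation}\label{eq:hop}
T_{kj}\otimes\bigotimes_{\text{layers}}\ \bigotimes_{e\text{ on }jk}\begin{pmatrix}1&0\\0&\zeta^{\theta_e}\end{pmatrix},
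\end{equation}
and $\tilde h_{jk}$ is this operator plus its adjoint. The radius is $1/2$. If each edge has at most one counter qubit, the weight is at most 4. In that case $\tilde h_{jk}$ is the LW hopping term conjugated by at most one controlled-phase gate.

\subsection{Checks}\label{sec:checks}

Fix a layer and a set $U$ of its corners, with indicator function $1_U$. Call a tile \emph{mixed} if some but not all of its corners are in $U$. Let $\mathcal K_U$ be the span of those computational basis states in which the layer's bits on the mixed tiles agree with $\omega(g)$ for some $g$. On such a basis state, with vertex qubits in state $\nu$, let $G_U$ replace these bits by those of $\omega(g+1_U)$ and multiply by
\[
\zeta^{\delta\cdot\nu},\qquad \delta=\phi_{g+1_U}-\phi_g .
\]

\begin{lemma}[Gauge Transformations]\label{lem:gauge}
$G_U$ is a well-defined unitary on $\mathcal K_U$. The encoded number and hopping terms preserve $\mathcal K_U$ and commute with $G_U$ on it. For every $\nu$,
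\begin{equation}\label{eq:eigen}
G_UW\ket\nu=\zeta^{|\nu|1_U(o)}\,W\ket\nu .
\end{equation}
\end{lemma}
\begin{proof}
On a mixed tile, the bits determine the corner values up to a constant. By Property 2 they therefore determine $\delta$ and the new bits. On any other tile, $\delta$ is the constant 0 or 1, and $\omega(g+1_U)$ agrees with $\omega(g)$. So $G_U$ does not depend on the choice of $g$. Subtracting $1_U$ inverts it.

The encoded terms are diagonal on counter qubits, so they preserve $\mathcal K_U$. Number operators clearly commute with $G_U$. Applying \cref{eq:hop} before $G_U$ increases $\delta\cdot\nu$ by $\delta(k)-\delta(j)$. Applying it after $G_U$ increases the exponent $\sum_e\theta_e\omega_e$ by the same amount. This follows from \cref{eq:gradient} if $jk$ lies in a mixed tile, and otherwise both changes vanish.

Finally, $G_U$ maps $\zeta^{\phi_g\cdot\nu}\ket{\omega(g)}$ to the same expression with $g+1_U$ in place of $g$. If $o\in U$, we restore the condition $g(o)=0$ by subtracting 1 from all corner values, which extracts a factor $\zeta^{|\nu|}$.
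\end{proof}

There are three kinds of checks. The \emph{loop checks} are the LW stabilizers. The \emph{tile check} of a tile tests whether its bits arise from some choice of corner values. The \emph{Gauss check} at a corner $c$ is the projector onto the subspace of $\mathcal K_{\{c\}}$ on which $G_{\{c\}}=1$, or on which $G_{\{c\}}=\zeta^Q$ if $c=o$.

A Gauss check acts on at most four tiles, so the checks of a layer have diameter at most $2\Delta$. Tile checks and powers of $G_{\{c\}}$ involve only $K$-bit arithmetic at each site of these tiles. They can thus be measured, using phase estimation and workspace qubits, by circuits of size polynomial in $K$ and $\Delta$.

\begin{proposition}[Local Checks]\label{prop:checks}
The check projectors commute. Their common range is spanned by the states $W\ket\nu$ with $|\nu|\equiv Q$ modulo the modulus of every layer.
\end{proposition}
\begin{proof}
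All checks are diagonal on the vertex qubits. Apart from these qubits, loop checks and checks of different layers have disjoint supports, so they commute. Within a layer, tile checks are diagonal. The operator $G_{\{c\}}$ keeps the tiles at $c$ valid and leaves the bits of all other tiles unchanged, so it preserves every tile check. On $\mathcal K_{\{c\}}\cap\mathcal K_{\{c'\}}$, the operators $G_{\{c\}}$ and $G_{\{c'\}}$ applied in either order add $1_{\{c\}}+1_{\{c'\}}$ to the corner values of each tile at $c$ or $c'$, with the corresponding phase. Off this intersection, both products of the two Gauss projectors vanish.

Now fix $\nu$. The loop checks single out $W_0\ket\nu$. If all tile checks pass, each tile specifies differences between its corners that sum to zero around it, and adjacent tiles agree on their common side. The bits therefore equal $\omega(g)$ for a unique $g$ with $g(o)=0$. The Gauss checks at $c\ne o$ fix the ratio of the amplitudes of $g+1_{\{c\}}$ and $g$, and so force the state $\ket{\chi_\nu}$. By \cref{eq:eigen}, the check at $o$ then passes exactly when $|\nu|\equiv Q\pmod N$.
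\end{proof}

If some layer has $N>M$, these checks define $W\mathcal F_Q$ exactly. Otherwise one may add a global check of the particle number.

\section{Mapping Physical Errors to Logical Errors}

We now prove the main result. We first show what a single layer enforces, and then interleave layers of increasing modulus. The remaining subsections treat errors at different times, errors of low weight, and active recovery.

\subsection{Errors of Arbitrary Weight}

For a set of qubits $C$, let $\tilde Q_C=\sum_{j\in\Lambda(C)}\tilde n_j$, which counts the vertex qubits of $C$ in state $\ket1$. An operator $E$ has \emph{charge} $q$ in $C$ if $[\tilde Q_C,E]=qE$. Any operator is a sum of components of definite charge, with no larger support, and $|q|\le|C|$.

\begin{lemma}[One Layer]\label{lem:layer}
Suppose a counter encoding has a layer with modulus $N$ and tile size $\Delta$, and let $\dist(C,C')>2\Delta$. Let $E_1,\dots,E_T$ be supported on $C\cup C'$, with charges $q_1,\dots,q_T$ in $C$. Let $A_0,\dots,A_T$ be polynomials in the encoded terms. Then
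\[
W^\dagger A_TE_T\cdots A_1E_1A_0W=0\qquad\text{unless}\qquad \sum_iq_i\equiv0\pmod N .
\]
In particular, the encoding is $(N-1,2\Delta)$-conserving. The vanishing statement also holds with $W$ defined on all sectors with $|\nu|\equiv Q\pmod N$.
\end{lemma}
\begin{proof}
Let $U$ consist of all corners of all tiles that contain a qubit of $C$. A tile containing a qubit of $C'$ has no corner in $U$, since it would otherwise intersect a tile meeting $C$, giving $\dist(C,C')\le2\Delta$. Hence no mixed tile contains a qubit of $C\cup C'$. Moreover $\delta=1$ on $\Lambda(C)$ and $\delta=0$ on $\Lambda(C')$.

Each $E_i$ therefore preserves $\mathcal K_U$, leaves the bits on mixed tiles alone, and changes $\delta\cdot\nu$ by exactly $q_i$. So $G_UE_i=\zeta^{q_i}E_iG_U$ on $\mathcal K_U$. By \cref{lem:gauge}, every vector $A_TE_T\cdots E_1A_0W\ket\psi$ is an eigenvector of $G_U$, with eigenvalue $\zeta^{\sum_iq_i}$ times that of the code space. Unless this factor is 1, the vector is orthogonal to the code space.

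For a single error with $|C|<N$, only the component of charge zero survives, and its undetected part commutes with $Q_C$.
\end{proof}

\begin{theorem}[Undetectable Errors of All Weights]\label{thm:main}
For every integer $\lambda\ge1$ and odd $L\ge3$ there is a counter encoding with fewer than $(3/2+2/\lambda)M$ qubits, number operators of weight 1 and hopping terms of weight at most 4, which is $(t,\rho(t))$-conserving for all $t\ge2$ simultaneously, where
\[
\rho(t)=16\lambda\,(1+2\log t)(1+\log\log t)^2 .
\]
For one prescribed $t$, the same resources give range $8\lambda(\lfloor\log t\rfloor+2)$.
\end{theorem}
\begin{proof}
\paragraph{Periodic Layers.} Fix $K$ and a progression $A=\{a,a+\mu,a+2\mu,\dots\}$ with $1\le a\le\mu$. Define a layer by
\[
F(x)=|A\cap[1,x]|,\qquad J=\lfloor F(L-1)/\ell\rfloor,\qquad f(x)=\min(F(x),J\ell).
\]
An edge from coordinate $x-1$ to $x$ carries at most one of its counter qubits, and none unless $x\in A$. A side of a tile spans at most $2\ell$ values of $F$, each taken at most $\mu$ times, so $\Delta<2\mu\ell$. By \cref{lem:layer}, the encoding is
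\begin{equation}\label{eq:periodic}
\bigl(2^K-1,\ 8\mu(K+1)\bigr)\text{-conserving}.
\end{equation}
If $J=0$ we omit the layer, and \cref{eq:periodic} remains true. Indeed, in that case $L\le\mu\ell$, so one of $C,C'$ must be empty. If $C$ is empty then $Q_C=0$. If $C'$ is empty, a component of nonzero charge changes the total particle number and has no undetected part.

\paragraph{One Value of $t$.} Take $a=\mu=\lambda$ and $K=\lfloor\log t\rfloor+1$.

\paragraph{All Values of $t$.} Write each $m\ge1$ as $m=2^i+u$ with $0\le u<2^i$. Layer $m$ has $K_m=2^m$ and the progression
\[
A_m=\{\lambda\,2^i(2u+1+2^{i+1}z):z=0,1,2,\dots\},\qquad \mu_m=\lambda\,2^{2i+1}\le2\lambda m^2 .
\]
These progressions are disjoint: for $x\in A_m$, the power of 2 in $x/\lambda$ determines $i$, and its odd part determines $u$. Each edge thus has at most one counter qubit, so the weight is at most 4. Only finitely many layers have $J\ge1$.

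Given $t\ge2$, take the least $m\ge1$ with $2^{K_m}>t$. Then $K_m\le2\log t$ and $m\le1+\log\log t$. Substituting in \cref{eq:periodic} gives $\rho(t)$.

\paragraph{Qubit Count.} In both cases the progressions consist of multiples of $\lambda$. There are therefore at most $2L\lfloor(L-1)/\lambda\rfloor<2M/\lambda$ counter qubits.
\end{proof}

Together with \cref{prop:structure}, this shows that every undetectable error is phase noise combined with hopping inside its own clusters. With $\lambda=4$, the encoding uses fewer than the $2M$ qubits of the VC encoding.

For fixed $\lambda$ and large $L$, some layer has $N>M$. No single error has charge exceeding $M$, so all later layers may be dropped without affecting \cref{thm:main}. The code is then defined by commuting checks of diameter at most $\rho(M)$, and no global check is needed.

\subsection{Errors at Different Times}

It is noted in~\cite{BCDK} that faults at different points of a computation can cancel each other's syndromes and escape post-selection. Here such faults still obey the conservation law. We keep all the layers of \cref{thm:main}.

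\begin{corollary}[Faults During a Run]\label{cor:time}
Let gates generated by encoded terms be interleaved with errors $E_1,\dots,E_T$, where $E_i$ is supported on $C_i\cup C_i'$. Put $C=\bigcup_iC_i$ and $C'=\bigcup_iC'_i$, and suppose that $\sum_i|C_i|\le t$ and $\dist(C,C')>\rho(t)$. Expand each error by its charge $q_i$ in $C$. Then only terms with $\sum_iq_i=0$ survive a single projection onto the code space at the end of the run.
\end{corollary}
\begin{proof}
We have $|\sum_iq_i|\le t$. Apply \cref{lem:layer} to the layer chosen for $t$ above. If that layer was omitted, then $C$ or $C'$ is empty, and the claim follows because the gates conserve the total particle number.
\end{proof}

A fault inside the circuit for one hopping gate is equivalent to an error on its at most four qubits, so such faults are included.

\subsection{Low-Weight Errors and Pure Phase Noise}

At the lowest orders one can insist on phase noise alone. For this we use the standard device of concatenating with a bit-flip repetition code; see~\cite{Streif} for a related use.

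\begin{proposition}[Pure Phase Noise]\label{prop:low}
In the encoding of \cref{thm:main}, a $Z$ error on vertex qubit $j$ acts as $1-2n_j$. The undetected part of every other single-qubit Pauli error is a scalar.

More generally, for each $s\ge1$ there is a variant with weight-1 number operators, hopping weight at most $2s+2$ and fewer than $(s+1/2+2/\lambda)M$ qubits, which has the same conservation properties. In this variant, every error on fewer than $2s$ qubits has an undetected part that is a function of number operators alone.
\end{proposition}
\begin{proof}
\paragraph{Single Qubits.} An $X$ or $Y$ on a vertex qubit changes the particle number, even at a corner of the lattice. An error on a face qubit violates a loop check. An $X$ or $Y$ on a counter qubit yields a string that is not of the form $\omega(g)$. Indeed, if $\theta_e=0$ the bit should always be 0, and otherwise the increments in \cref{eq:gradient} no longer sum to zero around an adjacent face. All these errors have undetected part zero. A $Z$ on a counter qubit gives $\bra{\chi_\nu}Z\ket{\chi_\nu}$, which is independent of $\nu$.

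\paragraph{Repetition.} Replace each vertex qubit by $s$ qubits in the code $\ket0\mapsto\ket0^{\otimes s}$, $\ket1\mapsto\ket1^{\otimes s}$. Let $\tilde n_j$ and $G_U$ read the first copy, and let \cref{eq:T} flip all copies. The proofs of \cref{lem:gauge,lem:layer} are unchanged. Distinct basis states of $\mathcal F_Q$ now differ on at least $2s$ of these qubits, so a smaller error cannot connect them.
\end{proof}

Thus everything except phase noise can be excluded below weight $d$ with hopping weight $d+O(1)$ and $d/2+O(1)$ qubits per mode. No encoding can do so with hopping weight below $d$. The distance-$d$ encodings of~\cite{Algaba} exclude phase noise too, but use about $2d^2$ qubits per mode.

\subsection{Partial Correction of Detectable Errors}

Post-selection is useful only when few errors occur in the whole system. We now show that at a small error density, detected errors can be turned into natural noise.

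Take one periodic layer with $a=\mu=\lambda$, on a lattice large enough that $J\ge1$. All checks have diameter at most $b=8\lambda(K+1)$. In this subsection the code space is the common range of these local checks, and $W$ is defined on all sectors with $|\nu|\equiv Q\pmod N$. Noise is \emph{local stochastic} with rate $p$: an arbitrary channel acts on a random set $S$ of qubits, and $\Pr[A\subseteq S]\le p^{|A|}$ for every set $A$.

\begin{theorem}[Conversion into Natural Noise]\label{thm:recovery}
Suppose that
\[
\eta:=2\cdot80^4\,b^2p\le\tfrac12,\qquad m:=\bigl\lfloor\log_{80}(2^{K/2}/b)\bigr\rfloor\ge1 .
\]
There is a recovery channel, independent of $S$, for which the following holds except with probability $M\eta^{2^m}$. The state is returned to the code space. Each Kraus operator of the resulting fermionic channel is a linear combination of products of number-conserving operators $W^\dagger OW$, with each $O$ supported in one of a family of squares determined by $S$.

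The squares have radii $10\cdot80^ib$ with $0\le i<m$. A given qubit is the centre of a square of the $i$-th size with probability at most $\eta^{2^i}/(2b^2)$.
\end{theorem}

The proof is in \cref{app:recovery}. Each factor $W^\dagger OW$ conserves the particle number and changes occupations only inside its square, so it has the form described in \cref{prop:structure}. Summing over sizes, a given site is covered by a square with probability $O(b^2p)$.

For fixed $\lambda$ we have $2^m=2^{\Omega(K)}$. Taking $K$ to be a small constant times $p^{-1/2}$ gives a failure probability of $\exp(-2^{\Omega(1/\sqrt p)})$ per mode. Alternatively, total failure probability $\epsilon$ is reached with $K=O(\log\log(M/\epsilon))$, provided $p$ is below a constant times $1/K^2$. The hopping weight is at most 4 throughout. In a Pauli encoding of weight $w$ under depolarising noise, undetectable pair creation appears by order $p^w$.

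\section{Optimality of the Range}

Our range grows logarithmically with the error weight. The next result shows that this is forced, for encodings of any kind and regardless of how their code space is checked.

\begin{theorem}[Weight, Range and Order]\label{thm:range}
\leavevmode
\begin{enumerate}
\item Suppose an encoding of weight $w$ and radius $r$ is $(t,\rho)$-conserving, and $\min(L,Q,M-Q)\ge t+\rho+2r$. Then
\[
t<2w\cdot4^{\,w(\rho+2r+1)} .
\]
\item For all integers $w\ge4$, $s\ge2$ and odd $L>2s$, there is a counter encoding of weight at most $w$ and radius $1/2$ that is $(2^{(w-3)s-1}-1,\,8s)$-conserving.
\end{enumerate}
\end{theorem}
\begin{proof}
\paragraph{Upper Bound.} Let $k=\lfloor t/2w\rfloor$ and $d=\lfloor\rho+2r\rfloor+1$. We may assume $k\ge1$. In one row of the lattice, choose $k$ consecutive sites $R$, followed by a gap of $d$ edges, followed by $k$ consecutive sites $R'$. Let $C$ be the union of the supports of the encoded number and hopping terms within $R$, and define $C'$ likewise for $R'$. Then $|C|\le2wk\le t$ and $\dist(C,C')\ge d-2r>\rho$. Also $\Lambda(C)$ contains $R$ and is disjoint from $R'$. Let $B$ be the set of qubits outside $C\cup C'$ acted on by the $d$ hopping terms in the gap, so that $|B|\le wd$. Let $D$ be the set of all remaining qubits.

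Start from an occupation state in which $R$ is full while the gap and $R'$ are empty. The gate $\exp(\ii\pi h_{jk}/2)$ exchanges two occupations, up to a phase. Using such gates, move $q$ particles from $R$ to $R'$, and call the encoded state $\ket{\psi_q}$, for $q=0,\dots,k$. Let $\sigma_q$ be its reduced state on $B\cup D$. The encoded gates do not act on $D$, so all $\sigma_q$ have the same marginal $\sigma_D$.

The states have different values of $Q_C$. Local conservation therefore gives $\bra{\psi_{q'}}E\ket{\psi_q}=0$ for $q\ne q'$ and every $E$ on $C\cup C'$. Taking $E$ to be a matrix unit shows that the $\sigma_q$ have mutually orthogonal supports, with projectors $\Pi_q$.

We finish with the dense coding bound. Averaging $\sigma_q$ over conjugation by the $4^{|B|}$ Pauli operators on $B$ gives $2^{-|B|}I_B\otimes\sigma_D$. One term of this average is $4^{-|B|}\sigma_q$, so $\sigma_q\le2^{|B|}I_B\otimes\sigma_D$. Hence
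\[
\frac t{2w}<k+1=\sum_q\Tr(\Pi_q\sigma_q)\le2^{|B|}\Tr(I_B\otimes\sigma_D)=4^{|B|}\le4^{wd}.
\]

\paragraph{Construction.} Use one layer with $K=(w-3)s-1$, so that $\ell=2(w-3)s$. Take $J=\lfloor(L-1)/2s\rfloor$ and $f(x)=\min((w-3)x,J\ell)$. Each edge has at most $w-3$ counter qubits, and $\Delta<4s$. Apply \cref{lem:layer}.
\end{proof}

For bounded radius, and with enough sites, particles and holes, the best achievable order is thus $t=2^{\Theta(w\rho)}$. At weight 4, the single-layer range in \cref{thm:main} is optimal up to a constant factor. The range that serves all $t$ at once is optimal up to a factor $O((\log\log t)^2)$.

\section{Outlook and Discussion}

The question raised in~\cite{BCDK} has two answers, if natural noise is taken to conserve particles locally. For the VC and LW encodings, and for every other Pauli encoding, noise stops being natural by the weight of the hopping terms. Outside that class it can be kept natural to all orders, with the hopping weight of the VC encoding and nearly the qubit count of the LW encoding. The code distance remains 1, so this is of use only when natural noise in the simulated system is acceptable.

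The cost has been moved from the Hamiltonian terms, which are applied at every Trotter step, to state preparation and to the checks, which by \cref{cor:time} need only be measured once. We have not analysed faults in either. Our results are asymptotic, and we have not optimised the constants, which in \cref{thm:recovery} are far from practical. Whether small instances are useful on near-term hardware is a separate question.

Several theoretical problems remain. The error rate tolerated in \cref{thm:recovery} decreases as $(\log\log M)^{-2}$, and we do not know whether a constant threshold is possible at constant weight. We also do not know whether weight 3 suffices, or whether the factor $(\log\log t)^2$ can be removed. Finally, it would be interesting to protect non-abelian symmetries, such as spin rotation, at constant weight.

\appendix
\section{Derivation of the Recovery Procedure}\label{app:recovery}

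We prove \cref{thm:recovery}. The local repair below is the transpose (Petz) channel; for local recovery in commuting projector codes, see~\cite{FHKK}. The multiscale analysis follows the method of Bravyi and Haah~\cite{BH}, which builds on work of G\'acs.

\medskip\noindent
\paragraph{Local Repair.} For every set of qubits $Y$ there is a channel, acting within distance $b$ of $Y$, that returns to the code space any code state that has suffered an error on $Y$.

To see this, let $P_Y$ be the product of the check projectors that meet $Y$, and $P'$ the product of the others. Let $\tau=\Tr_YP_Y$, let $\Pi$ be the projector onto its support, and take inverses on this support. As Kraus operators use $I-\Pi$ and
\[
R_{yy'}=P_Y\bigl(\ket y\bra{y'}\otimes\tau^{-1/2}\bigr),
\]
where $y,y'$ range over a basis of $Y$. They form a channel because $\sum_{y,y'}R_{yy'}^\dagger R_{yy'}=\Pi$.

Since $\Tr[(I-\Pi)P_Y]=0$, the operator $I-\Pi$ annihilates code states. It acts trivially on $Y$, so it also annihilates them after an error on $Y$. By \cref{prop:checks}, $P'$ commutes with $P_Y$. It also commutes with all operators on $Y$, and hence with $\tau$ and $R_{yy'}$. The output is therefore fixed by both $P_Y$ and $P'$.

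\medskip\noindent
\paragraph{The Procedure.} Let $s_i=80^ib$, and locate each check at one of its qubits. In round $i=0,\dots,m-1$, measure all checks. Choose a maximal set of violated checks whose locations are pairwise more than $6s_i$ apart. For each of them in turn, apply the local repair with $Y$ the square of radius $6s_i$ around it.

\medskip\noindent
\paragraph{Sparsity of the Noise.} Put $S_0=S$. Let $S_{i+1}$ consist of those $u\in S_i$ for which some $v\in S_i$ has
\[
s_i<\dist(u,v)\le20s_i=s_{i+1}/4 .
\]
Define the level-0 witness for $u$ to be $\{u\}$. A level-$(i+1)$ witness for $u$ is the union of level-$i$ witnesses for $u$ and for some $v$ in this range of distances. By induction, a level-$i$ witness for $u$ lies at distance less than $s_i/2$ from $u$. The two halves of a witness are therefore disjoint, and a level-$i$ witness has $2^i$ elements. If $u\in S_i$, then $S$ contains a level-$i$ witness for $u$.

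Qubits occupy distinct points of $(\frac12\mathbb Z)^2$, so at most $(s_i+1)^2\le2s_i^2$ of them lie within $s_i/4$ of a given one. The maximal number $t_i$ of level-$i$ witnesses for a qubit thus satisfies $t_0=1$ and $t_i\le2s_i^2t_{i-1}^2$. This gives
\[
t_i\le\prod_{j=1}^i(2b^2\,80^{2j})^{2^{i-j}}\le(2b^2)^{2^i-1}\,80^{4\cdot2^i},\qquad
\Pr[u\in S_i]\le t_i\,p^{2^i}\le\frac{\eta^{2^i}}{2b^2}.
\]
There are fewer than $4M$ qubits, so $S_m$ is empty except with probability $M\eta^{2^m}$.

\medskip\noindent
\paragraph{Action of the Procedure.} Fix $S$, a Kraus operator of the noise, and all measurement outcomes and Kraus operators of the recovery. We claim that before round $i$ the total operator is a linear combination of terms $FWX$. Here $F$ is supported within distance $s_i$ of $S_i$, and $X$ is a product of factors as in the theorem. This is clear for $i=0$.

Checks that do not meet this neighbourhood of $S_i$ are satisfied, and their measurement has no effect. All other checks lie within $2s_i$ of $S_i$. Consequently all repairs in round $i$ act within $9s_i$ of $S_i$.

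Let $u\in S_i\setminus S_{i+1}$. Every point of $S_i$ is either within $s_i$ of $u$, in which case we assign it to the \emph{island} of $u$, or more than $20s_i$ away. Two such islands are equal or disjoint. The part of $F$ near the island, and the checks that meet it, lie within $3s_i$ of $u$. All other violated checks are more than $18s_i$ from $u$. There are two cases.

If no check near $u$ is violated, the measurement has already returned this part of the error to the code space. Otherwise exactly one violated check near $u$ is chosen. Its square $Y$ contains the square of radius $3s_i$ around $u$, so its repair returns this part of the error to the code space.

Expand $F$ into products of an operator near the island and an operator elsewhere. Each resulting term, after round $i$, is $O'O_uWX$. Here $O_u$ is supported within $10s_i$ of $u$ and preserves the code space, while $O'$ is supported more than $11s_i$ from $u$. Therefore
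\[
O'O_uWX=O'W\,(W^\dagger O_uW)X .
\]
The square supporting $O_u$ contains at most $(20s_i+1)^2<(80^mb)^2\le N$ sites. So $W^\dagger O_uW$ changes the particle number by less than $N$. Any change must be a multiple of $N$, and hence it conserves the particle number.

Removing all islands in this way leaves an operator supported within $9s_i\le s_{i+1}$ of $S_{i+1}$, which proves the claim for $i+1$. If $S_m$ is empty, no such operator remains after the last round. The squares of the $i$-th size are centred at points of $S_i$, so the bound on $\Pr[u\in S_i]$ completes the proof. \qed

\end{document}
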